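\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lK}{\lambda_K}
\newcommand{\TS}{T^\Sigma}
\newcommand{\av}{\mathrm{av}}
\newcommand{\Tmac}{T^{(K,\eps)}_{\mathrm{mac}}}
\newcommand{\Tinv}{T^{(K,\eps)}_{\mathrm{inv}}}
\newcommand{\tval}{\theta_{\mathrm{val}}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\MM}{\mathcal{M}}
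\newcommand{\LL}{\mathcal{L}}
\newcommand{\ug}{\underline{g}}
\DeclareMathOperator{\dist}{dist}

\title[Crossing a fitness valley with any number of pit stops]{Crossing a fitness valley in a changing environment:\\ Any number of pit stops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how long an asexual population needs to cross a fitness valley when its birth, death and competition rates change periodically. The model is individual-based, with carrying capacity $K$, mutation probability $\mu_K=K^{-1/\alpha}$ and a period of order $\lK$. The traits in a valley of length $L$ are only required to be unfit on average. For $1\ll\lK\ll\ln K$, we show that the invasion time is asymptotically exponential with rate $RK\mu_K^L\lK^{p-1}\ee^{H\lK}$, and we identify $H$, $p$ and $R$ for every such landscape. This covers all the generalizations that Esser and Kraut proposed for their theorem on a single pit stop. It refutes two of their predictions and corrects their constant. We also prove an exponential law for $\lK\sim\theta\ln K$, with $\theta$ below an explicit threshold that cannot be raised in general. There the time scale solves a bottleneck problem, and the acceleration by pit stops can saturate.
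\end{abstract}

\maketitle

\section{Introduction}

Some adaptations require several mutations, each of which is harmful until the last one is in place. A population then has to cross a \emph{fitness valley}. If it is large, it does so through a rare lineage that collects all the mutations before selection removes it \cite{IMN04,WDFF09}.

Whether a mutation is harmful depends on the environment, which often changes in cycles, for instance with the seasons or with a drug schedule. A trait that loses over a whole cycle may still win during a part of it. Its carriers then multiply for a while, and each of them has a chance to acquire the next mutation. Such a trait is called a \emph{pit stop} in \cite{EK}.

We work with the individual-based models of adaptive dynamics that go back to Fournier and M\'el\'eard \cite{FM04} and Champagnat \cite{Cha06}, with a large carrying capacity $K$ and a mutation probability $\mu_K=K^{-1/\alpha}$. In a constant environment, Bovier, Coquille and Smadi \cite{BCS19} proved that a valley of length $L>\alpha$ is crossed after an exponential time of order $1/K\mu_K^L$. The dynamics on the shorter time scale $\ln K$ is described by piecewise affine exponents \cite{CMT21,CKS21}. In a periodic environment, the survival probability of one mutant is given by Kendall's formula \cite{Ken48}. Carmona and Gandon \cite{CG20} studied it for long periods, and Billiard, Mian, Smadi and T\'obi\'as \cite{BMST26} recently justified it for cyclic residents. Growth across habitats that are all sinks on average is analyzed for linear differential equations in \cite{BLSS24}.

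The closest work is that of Esser and Kraut \cite{EK1,EK}, who let the parameters change on a time scale $1\ll\lK\ll\ln K$. In \cite{EK} they treat two kinds of valleys. In a \emph{strict} valley, all intermediate traits are unfit at all times; see also \cite[Ch.~12]{BK26}. In the second kind, there is exactly one pit stop $w>\alpha$, there are two phases, the resident equilibrium is the same in both, and the trait $L$ is always fit. The removal of each of these five restrictions is left open in \cite[Sec.~3.2]{EK}.

The present article removes all five at once. For $1\ll\lK\ll\ln K$, we find the sharp crossing rate of any valley whose traits are unfit on average (Corollary~\ref{cor:main}). For a single pit stop, this confirms the time scale of \cite[Thm.~2.3]{EK} but shows that the constant stated there needs a correction. We then pass to periods $\lK\sim\theta\ln K$, for which one family of mutants can reach a power of $K$. The exponential law persists for $\theta$ below a threshold $\theta^*$, but counting the expected number of successful mutants can now overestimate the rate by a power of $K$.

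As in \cite{Cha06,BCS19,EK}, we enclose the mutants between two branching processes. We let them follow the periodic solution of the resident's logistic equation instead of its equilibria. The comparison then has a polynomially small error, even directly after a change of phase. The constraint that a lineage must pass its narrowest point is familiar from branching Brownian motion in inhomogeneous media \cite{BBHHR15}.

Section~\ref{sec:results} contains the model and the three main results. In Section~\ref{sec:disc} we explain them, compare them with the predictions of \cite{EK}, and say what remains open. The proofs are in Section~\ref{sec:proofs}, and two standard tools are recalled in the Appendix.

\section{Model and Results}\label{sec:results}

\subsection{Model introduction: Periodic birth, death and competition rates}

We use the model of \cite{EK}. The traits are $0,\dots,L$, with $L\geq2$. The environment runs through $\ell$ phases of lengths $T_1,\dots,T_\ell>0$, and we put $\TS=T_1+\dots+T_\ell$. In phase $i$, the parameters are
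\begin{itemize}
\item the birth rates $b_v^i>0$ and natural death rates $d_v^i\geq0$,
\item the competition rates $c^i_{v,w}\geq0$, with $c^i_{v,v}>0$.
\end{itemize}
We write $b_v(s)$ for the right-continuous $\TS$-periodic step function on $\R$ with values $b_v^i$, where phase 1 starts at $s=0$, and $b_v^K(t)=b_v(t/\lK)$. The same notation is used for all quantities that depend on the phase. We take $\mu_K=K^{-1/\alpha}$ with any $\alpha>0$, and assume throughout that
\[
\lK\to\infty,\qquad \theta_K:=\lK/\ln K\to\theta\in[0,\infty).
\]
The regime of \cite{EK} is $\theta=0$.

Let $N_v^K(t)$ be the number of individuals of trait $v$. Each of them dies at rate $d_v^K(t)+\sum_wc^K_{v,w}(t)N^K_w(t)/K$ and gives birth at rate $b_v^K(t)$. If $v<L$, the child has trait $v+1$ with probability $\mu_K$. Otherwise it has trait $v$. We denote the generator of $N^K$ by $\LL_t$. The equilibria and invasion fitnesses are
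\[
\bar n_v^i=\frac{b_v^i-d_v^i}{c_{v,v}^i},\qquad f^i_{v,w}=b^i_v-d^i_v-c^i_{v,w}\bar n^i_w .
\]
We abbreviate $f_v^i=f^i_{v,0}$ and set
\[
g_v(s)=\int_0^sf_v(r)\,\dd r,\qquad f_v^\av=\frac{g_v(\TS)}{\TS},\qquad \ug(s)=\min_{r\geq s}g_L(r).
\]

\begin{assumption}[Initial condition]\label{ass:init}
$N_0^K(0)=\lfloor\bar n_0^1K\rfloor$ and $N_v^K(0)=0$ for $v\geq1$.
\end{assumption}

\begin{assumption}[General fitness valley]\label{ass:valley}
$\bar n_0^i>0$ for all $i$, $f_v^\av<0$ for $1\leq v\leq L-1$, and $f_L^\av>0$.
\end{assumption}

Some statements also use the following condition, which is Assumption 2 of \cite{EK}.

\begin{assumption}[Guaranteed invasion]\label{ass:inv}
(i) If $f^i_{L,0}>0$, then $f^i_{0,L}<0$. (ii) $f^i_{L,0}\neq0$ for all $i$.
\end{assumption}

We consider the time at which trait $L$ becomes macroscopic and the time at which it takes over,
\begin{align*}
\Tmac&=\inf\{t\geq0:N_L^K(t)\geq\eps K\},\\
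\Tinv&=\inf\Big\{t\geq0:\big|N_L^K(t)/K-\bar n_L^K(t)\big|<\eps,\ \sum_{v<L}N_v^K(t)<\eps K\Big\}.
\end{align*}

\subsection{Main Result 1: Exponential law}

Let $n^K$ be the positive periodic solution of
\begin{equation}\label{eq:logistic}
\dot n=n\,(b_0^K-d_0^K-c^K_{0,0}n),
\end{equation}
and put $D_v^K=d_v^K+c^K_{v,0}n^K$ and $\varphi_v^K=b_v^K-D_v^K$. Consider the branching process on the traits $1,\dots,L$ with the above births and mutations, and with death rates $D_v^K(t)$. Let $u_v^K(t)$ be the probability that an individual of trait $v$ alive at time $t$ has descendants at all later times. These functions are periodic. By Lemma~\ref{lem:kendall} and the backward equation,
\begin{align}
u_L^K(t)&=\Big(\int_t^\infty b_L^K(r)\,\ee^{-\int_t^r\varphi_L^K}\dd r\Big)^{-1},\label{eq:uL}\\
-\dot u^K_v&=(\varphi^K_v-k^K_v)u^K_v+\mu_Kb_v^Ku^K_{v+1},\qquad 1\leq v<L,\label{eq:uv}
\end{align}
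where $k^K_v=b_v^K\big(\mu_K+(1-\mu_K)u^K_v+\mu_Ku^K_{v+1}\big)$. The \emph{crossing rate} is
\begin{equation}\label{eq:Gamma}
\Gamma_K=\frac{K\mu_K}{\lK\TS}\int_0^{\lK\TS}b_0^K(t)\,n^K(t)\,u_1^K(t)\,\dd t .
\end{equation}

The largest growth along the traits $1\leq v\leq w\leq L-1$ and the largest decline of trait $L$ are
\[
H_{v,w}=\max_{s_v\leq\dots\leq s_{w+1}}\sum_{j=v}^w\big(g_j(s_{j+1})-g_j(s_j)\big),\qquad H_L^-=\max_s\big(g_L(s)-\ug(s)\big).
\]
With the convention $1/0=\infty$, we define the positive thresholds
\[
\tval=\min_{1\leq v\leq w\leq L-1}\min\Big\{\frac{w/\alpha}{H_{1,w}},\frac{1+(w-v)/\alpha}{H_{v,w}}\Big\},\qquad \theta^*=\min\Big\{\tval,\frac1{H_L^-}\Big\}.
\]

\begin{theorem}\label{thm:exp}
Suppose that Assumptions \ref{ass:init} and \ref{ass:valley} hold and that $\theta<\theta^*$. Then the following is true for every small enough $\eps>0$.
\begin{enumerate}[label=(\alph*)]
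\item If $\Gamma_K\ln K\to0$, then $\Gamma_K\Tmac$ converges in law to an exponential variable of mean one.
\item In every case, the sequence $\Tmac/(\Gamma_K^{-1}+\ln K)$ is tight.
\item Suppose also that Assumption \ref{ass:inv}(i) holds, and that $\theta=0$ or $f_L^i>0$ for all $i$. Then (a) and (b) hold for $\Tinv$ as well.
\end{enumerate}
\end{theorem}

\subsection{Main Result 2: The time scale}

A lineage is described by its mutation times, in units of $\lK$. These form a point $\bs$ of $\Delta=\{\bs\in\R^L:s_1\leq\dots\leq s_L\}$, and we set $s_{L+1}=\infty$. The fitness that the lineage has accumulated by time $r\in[s_v,s_{v+1}]$ is
\[
G_\bs(r)=\sum_{j=1}^{v-1}\big(g_j(s_{j+1})-g_j(s_j)\big)+g_v(r)-g_v(s_v).
\]
For $\vartheta\geq0$, let
\begin{equation}\label{eq:kappa}
\kappa(\vartheta)=\min_{\bs\in\Delta}\ \max_{1\leq v\leq L}\ \max_{r\in[s_v,s_{v+1}]}\Big(\frac v\alpha-\vartheta G_\bs(r)\Big)-1 .
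\end{equation}

\begin{theorem}\label{thm:scale}
Under Assumption \ref{ass:valley}, $\kappa$ is continuous, $\kappa\leq\kappa(0)=L/\alpha-1$, and
\[
\ln\Gamma_K=-\kappa(\theta_K)\ln K+O(\ln\lK).
\]
\end{theorem}

In particular, Theorem~\ref{thm:exp}(a) applies when $\kappa(\theta)>0$. When $\kappa(\theta)<0$, Theorem~\ref{thm:exp}(b) says that the valley is crossed in a time $O(\ln K)$.

\subsection{Main Result 3: The sharp rate}

Let
\[
\Phi(\bs)=\min_{r\geq s_L}G_\bs(r),\qquad H=\max_\Delta\Phi\geq0,\qquad \MM=\{\bs\in\Delta:\Phi(\bs)=H\}.
\]
The function $\Phi$ is piecewise affine and invariant under a shift of all coordinates by $\TS$. Modulo this shift, $\MM$ is a finite union of compact polytopes. Let $p\in\{0,\dots,L\}$ be its dimension, let $\MM_0=\MM\cap\{0\leq s_1<\TS\}$, and define $\theta_1\in(0,\infty]$ by
\[
\frac1{\theta_1}=\max\Big\{\frac{\alpha\,(H-G_\bs(r))}{L-v}:\ \bs\in\MM,\ 1\leq v<L,\ r\in[s_v,s_{v+1}]\Big\}.
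\]

The constant in the rate depends on the dynamics at times $\lK s+z$ with $z$ of order one. For $s\geq0$ and $z\in\R$, let $b_v(s,z)$ be $b_v(s-)$ if $z<0$ and $b_v(s)$ if $z\geq0$, and likewise for $d_v$ and $c_{v,w}$. Define
\begin{align*}
\frac1{\nu(s,z)}&=\frac1{\bar n_0(s)}+\Big(\frac1{\bar n_0(s-)}-\frac1{\bar n_0(s)}\Big)\ee^{-(b_0(s)-d_0(s))z_+},\\
\gamma_v(s,z)&=\sum_{0\leq r<s}\frac{c_{v,0}(r)}{c_{0,0}(r)}\ln\frac{\bar n_0(r)}{\bar n_0(r-)}+\int_0^z(b_v-d_v-c_{v,0}\nu)(s,y)\,\dd y,\\
\frac1{Q(s,z)}&=\sum_{r\geq s:\ g_L(r)=\ug(s)}\ \int_{J_r}b_L(r,y)\,\ee^{\gamma_L(s,z)-\gamma_L(r,y)}\dd y ,
\end{align*}
where $J_s=[z,\infty)$ and $J_r=\R$ for $r>s$. Under Assumption~\ref{ass:inv}(ii), both sums have finitely many non-zero terms and the integrals converge. If $z_v\leq z_{v+1}$ whenever $s_v=s_{v+1}$, set
\[
W(\bs,\bz)=\nu(s_1,z_1)\,Q(s_L,z_L)\prod_{v=1}^Lb_{v-1}(s_v,z_v)\prod_{v=1}^{L-1}\ee^{\gamma_v(s_{v+1},z_{v+1})-\gamma_v(s_v,z_v)},
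\]
and set $W(\bs,\bz)=0$ otherwise. Finally, let
\begin{equation}\label{eq:R}
R=\frac1\TS\int_{\MM_0}\int_{\mathcal N_\bs}W(\bs,\bz)\,\dd\bz\,\mathcal H^p(\dd\bs).
\end{equation}
Here $\mathcal H^p$ is the $p$-dimensional Hausdorff measure, and $\mathcal N_\bs$ is the $(L-p)$-dimensional normal space of $\MM$ at $\bs$, with its Lebesgue measure. In dimension zero, both are counting measures. None of $H$, $p$, $R$ depends on $\alpha$.

\begin{theorem}\label{thm:sharp}
Suppose that Assumptions \ref{ass:valley} and \ref{ass:inv}(ii) hold. Then $0<R<\infty$, and if $\theta<\theta_1$,
\begin{equation}\label{eq:sharp}
\Gamma_K\sim R\,K\mu_K^L\,\lK^{p-1}\,\ee^{H\lK}.
\end{equation}
If $\MM_0$ is a single point and $\theta>\theta_1$, then $\kappa(\theta)>L/\alpha-1-\theta H$, so that \eqref{eq:sharp} fails by a power of $K$.
\end{theorem}

For $\theta=0$, the three theorems combine to the following statement.

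\begin{corollary}\label{cor:main}
Let $1\ll\lK\ll\ln K$ and $\alpha<L$, and suppose that Assumptions \ref{ass:init}--\ref{ass:inv} hold. Then, for every small enough $\eps>0$ and all $t\geq0$,
\[
\lim_{K\to\infty}\Prob\Big(K\mu_K^L\,\lK^{p-1}\ee^{H\lK}\,\Tinv>t\Big)=\ee^{-Rt}.
\]
\end{corollary}

We evaluate these quantities in the two situations of \cite{EK}. Let $A=\{s:g_L(r)>g_L(s)\text{ for all }r>s\}$, and note that $f^i_0=0$.

\begin{corollary}\label{cor:cases}
Suppose that Assumptions \ref{ass:valley} and \ref{ass:inv}(ii) hold.
\begin{enumerate}[label=(\alph*)]
\item If $f_v^i<0$ for all $1\leq v<L$ and all $i$, then $H=0$, $p=1$, $\theta_1=\tval=\infty$, and
\[
R=\frac1\TS\int_{A\cap[0,\TS)}\bar n_0(s)b_0(s)\frac{f_L(s)}{b_L(s)}\prod_{v=1}^{L-1}\frac{b_v(s)}{|f_v(s)|}\,\dd s .
\]
\item Let $\ell=2$ and $f_L^1,f_L^2>0$. Suppose that $f^1_w>0$ for one $1\leq w<L$, and that all other traits in the valley are unfit in both phases. Then $H=T_1f_w^1$, $p=0$, and
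\[
\theta_1=\frac{L-w}{\alpha H},\qquad\theta^*=\frac{\min\{1,w/\alpha\}}H,\qquad\kappa(\vartheta)=\max\Big\{\frac L\alpha-\vartheta H,\frac w\alpha\Big\}-1 .
\]
If moreover $\bar n_0^1=\bar n_0^2$, then $R=R_{\rm in}R_{\rm out}/\TS$, where
\begin{align*}
R_{\rm in}&=\bar n^1_0\sum_{k=0}^w\ \prod_{v=1}^k\frac{b^2_{v-1}}{|f^2_v|}\prod_{v=k}^{w-1}\frac{b^1_v}{f^1_w-f^1_v},\\
R_{\rm out}&=\frac{f^2_L}{b^2_L}\sum_{k=w}^{L-1}\ \prod_{v=w+1}^k\frac{b^1_{v-1}}{f^1_w-f^1_v}\prod_{v=k}^{L-1}\frac{b^2_v}{|f^2_v|}\\
&\quad+b^1_{L-1}\prod_{v=w+1}^{L-1}\frac{b^1_{v-1}}{f^1_w-f^1_v}\int_0^\infty\frac{\ee^{-f^1_wz}\,\dd z}{(1-\ee^{-f^1_Lz})\,b^1_L/f^1_L+\ee^{-f^1_Lz}\,b^2_L/f^2_L}.
\end{align*}
\end{enumerate}
\end{corollary}

\section{Heuristics and Discussion}\label{sec:disc}

\subsection{Explanation of the main results}

The resident produces mutants of trait 1 at rate $K\mu_Kb_0^Kn^K$, and each founds a successful family with probability $u_1^K$. These families are almost independent, which explains \eqref{eq:Gamma}. The condition $\theta<\tval$ keeps the traits in the valley too rare to disturb the resident. The condition $\theta H_L^-<1$ ensures that a macroscopic population of trait $L$ is large enough to outlast the worst part of the cycle.

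Along a lineage $\bs$, the expected population size at time $\lK r$ is about $K\mu_K^v\ee^{\lK G_\bs(r)}$, where $v$ is the current trait. The probability that the lineage is realized in a given period is at most the smallest of these numbers. Optimizing this bottleneck over $\bs$ gives \eqref{eq:kappa}. If $\lK\ll\ln K$, no growth can pay for a factor $\mu_K$. The bottleneck then lies after the last mutation, which leads to $\ee^{H\lK}$. Each direction in which an optimal lineage can be moved contributes a factor $\lK$, and we divide by the period.

For $\theta>\theta_1$, the bottleneck can lie inside the valley. In Corollary~\ref{cor:cases}(b), a large family of trait $w$ then produces many successful mutants, and a longer fit phase no longer improves the exponent. For example, if $L=3$, $w=2$ and $\alpha=3/2$, then the invasion time is exponential on the scale $K^{1/3+o(1)}$ for all $2/3\leq\theta H<1$.

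\subsection{Comparison with the results and predictions of Esser and Kraut}

All comparisons concern $\theta=0$ and the arXiv version of \cite{EK}. Corollary~\ref{cor:cases}(a) recovers their rate for strict valleys.

\subsubsection{The constant for one pit stop}
Let $L=2$, $w=1$ and $\alpha<1$, and let only $d_1$ depend on the phase. Corollary~\ref{cor:cases}(b) gives
\[
R=\frac{\bar n_0b_0b_1f_2}{\TS b_2}\Big(\frac1{f_1^1}+\frac1{|f^2_1|}\Big)^2 .
\]
In \cite[Thm.~2.3]{EK}, one of the two brackets is replaced by $1/f_1^1$. The proof there discards the mutants of trait $w$ that are born in the unfit phase. However, those born in its last $O(1)$ time units reach the fit phase with probability of order one, and they contribute the term $1/|f_1^2|$. In general, the sums over $k$ in $R_{\rm in}$ and $R_{\rm out}$ record which trait the lineage carries when the phase changes.

\subsubsection{Non-constant resident, more phases, and pit stops $w<\alpha$}
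The numbers $H$ and $p$ depend only on the $f_v^i$ and $T_i$. A varying resident or a pit stop $w<\alpha$ therefore gives the predicted time scale. The relaxation of the resident enters the constant, through $\nu$ and $\gamma_v$. If $w$ is the only trait in the valley that is ever fit and $L$ is always fit, then $H=\max_{s\leq s'}(g_w(s')-g_w(s))$ for any number of phases, again as predicted.

\subsubsection{Temporarily unfit trait $L$}
It is suggested in \cite[Sec.~3.2.3]{EK} that the size of the pit stop population should be maximized over the set $A$. This is false in general. Take $L=\ell=2$, $T_1=T_2=1$, $(f_1^1,f_1^2)=(3,-4)$ and $(f_2^1,f_2^2)=(2,-1)$. Then $A\cap[0,2)=[0,1/2)$, and $\Phi(\bs)\leq3/2$ if $s_2\in A$, whereas $\Phi(0,1)=2$. Mutants born outside $A$ survive with exponentially small probability, but their number more than makes up for this.

\subsubsection{Multiple pit stops}
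Let $\ell=2$, let $L$ be always fit, and let $w_1<w_2$ be the only traits in the valley that are not always unfit. If they are fit in phases 1 and 2, respectively, then $H=T_1f^1_{w_1}+T_2f^2_{w_2}$ and $p=0$, as predicted in \cite[Sec.~3.2.4]{EK}. If both are fit in phase 1, the prediction $H=T_1\max\{f^1_{w_1},f^1_{w_2}\}$ can fail. Take $L=4$, $T_1=T_2=1$, $(f^1_v,f^2_v)=(2,-3)$ for $v=1,3$, and $f_2^1=f_2^2=-1$. Then $\Phi(0,1,2,3)=3>2$. The lineage spends the unfit phase in trait 2 and so profits from two successive cycles.

\subsection{Beyond the threshold}

Theorem~\ref{thm:exp} does not hold with any larger threshold, as the following landscapes show.

\begin{proposition}\label{prop:threshold}
Let $L=\ell=2$, $\alpha<2$, $f_1^1,f_1^2<0$ and $f_2^1>0>f_2^2$, and suppose that Assumptions \ref{ass:init} and \ref{ass:valley} hold. Then $\theta^*=1/(T_2|f_2^2|)$. For every $\theta>\theta^*$ there is $c>0$ such that, for all small enough $\eps$ and all $t>0$,
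\[
\limsup_{K\to\infty}\Prob\big(\Gamma_K\Tmac>t\big)\leq\ee^{-(1+c)t}.
\]
\end{proposition}

We do not claim that $\theta^*$ is optimal for every landscape, and we do not determine the crossing time for $\theta\geq\theta^*$. Two questions also remain open below $\theta^*$. If $\theta>0$ and $L$ is unfit in some phase, we obtain $\Tmac$ but not $\Tinv$. If $\theta\geq\theta_1$, the rate \eqref{eq:Gamma} is still asymptotically exact, but we evaluate it in closed form only up to powers of $\ln K$.

\section{Proofs}\label{sec:proofs}

From now on $K$ is large, and we drop it from $\lambda,\mu,N,n,D_v,\varphi_v,k_v,u_v$. The constants $c,C>0$ may change from line to line, and ``w.h.p.''\ means with probability tending to one.

Let $x$ be the solution of \eqref{eq:logistic} with $x(0)=\bar n^1_0$. The reciprocal $y$ of a positive solution satisfies the linear equation
\begin{equation}\label{eq:linear}
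\dot y=-(b_0^K-d_0^K)\,(y-1/\bar n_0^K).
\end{equation}
Hence $n$ and $x$ stay between $\min_i\bar n_0^i$ and $\max_i\bar n_0^i$, and $|x(t)-n(t)|\leq C\ee^{-c_0t}$ for some $c_0>0$. Moreover, $|n-\bar n_0^K|$ decays exponentially within each phase. For $s\leq t$, this gives
\begin{equation}\label{eq:E1}
\Big|\int_s^t\varphi_v-\lambda\big(g_v(t/\lambda)-g_v(s/\lambda)\big)\Big|\leq C\Big(1+\frac{t-s}\lambda\Big),
\end{equation}
and therefore, by Assumption~\ref{ass:valley},
\begin{equation}\label{eq:E2}
\int_s^t\varphi_v\leq C\lambda-c(t-s)\quad(1\leq v<L),\qquad\int_s^t\varphi_L\geq c(t-s)-C\lambda .
\end{equation}
If $\varphi_v(t)$ is changed by $O(\delta+\ee^{-c_0t})$ for $t\geq0$, then \eqref{eq:E1} acquires the extra error $C\delta(t-s)$. The bounds \eqref{eq:E2} remain valid if $\delta\leq\delta_0$, where $\delta_0$ is a small constant.

\subsection{Proof of Theorem \ref{thm:exp}}

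The proof has four parts.
\begin{itemize}
\item The resident follows $x$ as long as the mutants are rare.
\item The traits in the valley stay below $K^{1-2\eta}$, for some $\eta>0$.
\item Trait $L$ becomes macroscopic shortly after the first successful family is founded.
\item It then replaces the resident.
\end{itemize}
We work up to the time $h_K=K^{L/\alpha}$. By Theorem~\ref{thm:scale}, whose proof is independent of this subsection, $\Gamma_K^{-1}+\ln K=o(h_K)$.

\subsubsection{Resident stability}
Let $X=N_0/K$ and $\sigma_\delta=\inf\{t:\sum_{v\geq1}N_v(t)\geq\delta K\}$. The parameter $\delta$ may depend on $K$.

\begin{lemma}\label{lem:resident}
There is $M<\infty$ such that, if $\max\{\mu,K^{-1/3}\}\leq\delta\leq\delta_0$, then w.h.p.\ $|X-x|\leq M\delta$ on $[0,\sigma_\delta\wedge h_K]$.
\end{lemma}

\begin{proof}
Put $\xi=\ln(X/x)$ and $a=\delta K$. While $|\xi|\leq1$, the jumps of $\xi$ have size $O(1/K)$ and rate $O(K)$. A second order expansion shows that, before $\sigma_\delta$,
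\[
(\partial_t+\LL_t)\,\ee^{\pm a\xi}\leq a\,\ee^{\pm a\xi}\big(\mp c^K_{0,0}\,x\,(\ee^\xi-1)+C\delta\big).
\]
For a suitable constant $M_1$, the right side is negative if $\pm\xi\geq M_1\delta$. Otherwise it is at most $CK\ee^{M_1\delta^2K}$. Also $a|\xi(0)|\leq C$. Let $\delta_0\leq1/(4M_1)$. By Lemma~\ref{lem:max}, the probability that $|\xi|$ reaches $2M_1\delta$ by time $\sigma_\delta\wedge h_K$ is at most $CKh_K\ee^{-M_1\delta^2K}$, which tends to zero.
\end{proof}

Let $\rho_\delta=\sigma_\delta\wedge\inf\{t:|X(t)-x(t)|>M\delta\}$. For a suitable constant $C_1$, the death rate of an individual of trait $v\geq1$ at a time $t<\rho_\delta$ lies between $D_v^+(t)$ and $D_v^-(t)$, where
\[
D_v^\pm(t)=\big(D_v(t)\mp C_1(\delta+\ee^{-c_0t})\big)_+ .
\]
Let $Z^\pm$ be the branching process on the traits $1,\dots,L$ with these death rates and the original births and mutations. It starts empty, and individuals of trait 1 immigrate at rate $I^\pm(t)=K\mu b_0^K(t)(x(t)\pm M\delta)$. We drive $N$ and $Z^\pm$ by the same Poisson measures, one for each trait and type of event, as in \cite[Sec.~4.1.2]{EK}. Whenever two corresponding coordinates agree, their jump rates are ordered, so
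\begin{equation}\label{eq:coupling}
Z_v^-\leq N_v\leq Z_v^+\qquad\text{on }[0,\rho_\delta],\quad1\leq v\leq L .
\end{equation}

\subsubsection{Size of the traits in the valley}
Let $\tau_\delta=\inf\{t:N_L(t)\geq\delta K/2\}$.

\begin{lemma}\label{lem:valley}
Let $\theta<\tval$, let $0<\eta<\min\{1/3,1/\alpha\}$ and $\delta_0$ be small enough, and let $2K^{-\eta}\leq\delta\leq\delta_0$. Then w.h.p.\ $\sum_{v=1}^{L-1}N_v\leq K^{1-2\eta}$ on $[0,\rho_\delta\wedge h_K]$, and $\tau_\delta\wedge h_K\leq\rho_\delta$.
\end{lemma}

\begin{proof}
Let $\bar b$ be the largest birth rate and $\psi_v=\varphi_v+C_1(\delta+\ee^{-c_0t})$. Define $y_0=K$ and
\[
\dot y_v=\psi_vy_v+\bar b\mu y_{v-1}+1,\qquad y_v(0)=1,\qquad1\leq v<L .
\]
Since $\psi_v$ is bounded, $y_v\geq c$. By variation of constants, $y_w(t)$ is a sum of iterated integrals of $\exp\sum_{j=v}^w\int_{t_j}^{t_{j+1}}\psi_j$ over ordered times with $t_{w+1}=t$. Their prefactors are $O(\mu^{w-v})$, except for one term with $v=1$ and prefactor $O(K\mu^w)$. Fix a large constant $S$. If $t-t_v\leq S\lambda$, the exponent is at most $\lambda H_{v,w}+C(1+\delta\lambda)$ by \eqref{eq:E1}. Otherwise it is at most $-c(t-t_v)$ by \eqref{eq:E2}. As $\theta<\tval$, for small $\eta$ and $\delta_0$ we obtain
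\[
y_w\leq C\lambda^L\ee^{C\delta\lambda}\Big(K\mu^w\ee^{\lambda H_{1,w}}+\sum_{v=1}^w\mu^{w-v}\ee^{\lambda H_{v,w}}\Big)\leq K^{1-3\eta}.
\]

Let $m_v=3^v(\ln K)^2$. We show by induction that w.h.p.\ $N_v\leq m_vy_v$ on $[0,\rho_\delta\wedge h_K]$. This is clear for $v=0$. For $v\geq1$, let $V=\exp(aN_v/y_v)$ with a small constant $a>0$. Before $\rho_\delta$, the individual rates are bounded and the clonal growth rate of trait $v$ is at most $\psi_v$. We use $\ee^{\pm z}-1\leq\pm z+z^2$ with $z=a/y_v\leq1$. As long as $N_{v-1}\leq m_{v-1}y_{v-1}$, this gives
\begin{align*}
\frac{(\partial_t+\LL_t)V}V&\leq\frac{aN_v}{y_v}\Big(\psi_v-\frac{\dot y_v}{y_v}+\frac{Ca}{y_v}\Big)+\frac{2a\bar b\mu N_{v-1}}{y_v}\leq\frac{a\bar b\mu y_{v-1}}{y_v}\Big(2m_{v-1}-\frac{N_v}{y_v}\Big),
\end{align*}
provided that $Ca\leq1$. Thus $(\partial_t+\LL_t)V\leq CKm_{v-1}\ee^{2am_{v-1}}$. By Lemma~\ref{lem:max}, the ratio $N_v/y_v$ exceeds $3m_{v-1}$ within this time range with probability at most $CKh_Km_{v-1}\ee^{-am_{v-1}}\to0$. This proves the first claim.

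If $\rho_\delta<h_K$, then, outside an event of vanishing probability, $\rho_\delta=\sigma_\delta$ by Lemma~\ref{lem:resident}, and $N_L(\sigma_\delta)\geq\delta K-K^{1-2\eta}\geq\delta K/2$. This proves the second claim.
\end{proof}

\subsubsection{Crossing the fitness valley}
A \emph{family} of $Z^\pm$ consists of an immigrant and its descendants. It is \emph{successful} if it never dies out. Let $u_v^\pm(t)$ be the survival probabilities for the death rates $D_v^\pm$.

\begin{lemma}\label{lem:perturb}
If $\delta\lambda\to0$, then $u_v^\pm(t)=u_v(t)\exp\big(O(\delta\lambda+\ee^{-c_0t})\big)$, uniformly in $t\geq0$.
\end{lemma}

\begin{proof}
Let $\hat u_v^\pm$ be the survival probabilities for the periodic death rates $(D_v\mp C_1\delta)_+$. Raising the death rates by at most $C_1\ee^{-c_0s}$ at time $s$ amounts to an additional killing of individuals. A surviving progeny contains an infinite line of descent, and a given line starting at time $t$ is spared with probability at least $\exp(-C_1\ee^{-c_0t}/c_0)$. Hence $u_v^\pm=\hat u_v^\pm\exp(O(\ee^{-c_0t}))$. Since $\hat u_v^-\leq u_v\leq\hat u_v^+$, it remains to prove that
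\[
w_v:=\hat u_v^+-\hat u_v^-\leq C\delta\lambda\,\hat u_v^+ .
\]
For $v=L$, periodicity turns \eqref{eq:uL} into
\[
u_L(t)=\Big(1-\ee^{-\int_t^{t+\lambda\TS}\varphi_L}\Big)\Big/\int_t^{t+\lambda\TS}b_L^K(r)\,\ee^{-\int_t^r\varphi_L}\dd r .
\]
The same formula holds for $\hat u_L^\pm$, with $\varphi_L$ changed by $O(\delta)$. This changes numerator and denominator by factors $1+O(\delta\lambda)$.

For $v<L$, write \eqref{eq:uv} for $\hat u^\pm_v$ as $-\frac{\dd}{\dd t}\hat u_v^\pm=a^\pm\hat u_v^\pm+\mu b_v^K\hat u^\pm_{v+1}$. From $\hat u^-\leq\hat u^+$ we get $a^+-a^-\leq2C_1\delta$, so
\[
-\dot w_v\leq a^+w_v+2C_1\delta\,\hat u_v^++\mu b_v^Kw_{v+1}.
\]
The integral of $a^+$ over a period is at most $-c\lambda$. Consequently $\hat u_v^+(t)=\int_t^\infty\ee^{\int_t^sa^+}\mu b_v^K(s)\hat u^+_{v+1}(s)\,\dd s$, and the bound for $w_{v+1}$ yields
\[
w_v(t)\leq C\delta\lambda\,\hat u_v^+(t)+2C_1\delta\int_t^\infty\ee^{\int_t^sa^+}\hat u_v^+(s)\,\dd s .
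\]
The last integrand is non-increasing in $s$ and is at least halved by each period. The integral is therefore at most $2\lambda\TS\hat u_v^+(t)$.
\end{proof}

\begin{lemma}\label{lem:mac}
Let $\theta<\theta^*$, and let $\eps$ and $\eta$ be small enough. Let $\zeta^\pm$ be the founding time of the first successful family of $Z^\pm$ for $\delta=2K^{-\eta}$. Then w.h.p.
\[
\zeta^+\leq\Tmac\leq\zeta^-+C\ln K .
\]
Moreover, uniformly in $t\geq0$,
\begin{equation}\label{eq:zeta}
-\ln\Prob(\zeta^\pm>t)=(1+o(1))\,\Gamma_Kt+O(\Gamma_K\lambda).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: The law of $\zeta^\pm$.} The founding times of successful families form a Poisson process with intensity $I^\pm u_1^\pm$. By Lemma~\ref{lem:perturb}, this intensity is $K\mu b_0^Knu_1$ times a factor that is bounded in the first period and uniformly $1+o(1)$ afterwards. This gives \eqref{eq:zeta}. In particular, $\zeta^\pm\leq h_K/2$ w.h.p.

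\emph{Step 2: Clones of trait $L$.} In this step, $\delta\leq\delta_0$ is arbitrary. By \eqref{eq:uL}, \eqref{eq:E1} and \eqref{eq:E2} for the perturbed rates, $1/u_L^\pm\leq C\lambda\ee^{\lambda(H_L^-+C\delta)}$. Since $\theta H_L^-<1$, for small $\eta$ and $\delta_0$ we have $u_L^\pm\geq K^{-1+2\eta}$. Hence
\begin{equation}\label{eq:many}
\Prob\big(K^{1-\eta}\text{ given individuals of trait $L$ all have finite progeny}\big)\leq\ee^{-K^\eta}.
\end{equation}
By Lemma~\ref{lem:kendall} and \eqref{eq:E2}, for every $a>0$ there is $C_a$ such that the clone $Y$ of one individual of trait $L$ alive at time $t$ satisfies
\begin{equation}\label{eq:gap}
\Prob\big(1\leq Y(t+s)\leq K\big)\leq K\ee^{C\lambda-cs}\leq K^{-a}\qquad\text{for each }s\geq C_a\ln K .
\end{equation}

\emph{Step 3: Reaching $K^{1-\eta}$.} Let $\delta=2K^{-\eta}$, and let $\tau$ and $\tau^\pm$ be the first times at which $N_L$ and $Z_L^\pm$ reach $K^{1-\eta}$. By \eqref{eq:coupling} and Lemma~\ref{lem:valley}, w.h.p.\ $\tau^+\wedge h_K\leq\tau$ and $\tau\wedge h_K\leq\tau^-$. The strong Markov property at $\tau^+$ and \eqref{eq:many} show that $\zeta^+\leq\tau^+$ w.h.p.

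By \eqref{eq:E2}, the expected number of individuals of traits $1,\dots,L-1$ in a family is finite. A successful family thus contains a mutation to trait $L$ whose clone survives. Again by \eqref{eq:E2}, the expected number of mutations to trait $L$ in a family after age $s\geq0$ is at most $K^C\ee^{-cs}$. Take $s=C'\ln K$. Call a family of $Z^-$ \emph{slow} if it has such a mutation after age $s$, or an earlier one whose clone has between 1 and $K$ members when the family has age $2s$. By \eqref{eq:gap}, the probability of being slow is smaller than any prescribed power of $K$ if $C'$ is large. The expected number of families founded by time $h_K$ is $O(Kh_K)$, so w.h.p.\ none of them is slow. A successful family that is not slow has more than $K$ members of trait $L$ at age $2s$. Hence w.h.p.\ $\zeta^+\leq\tau\leq\zeta^-+2C'\ln K$.

\emph{Step 4: Reaching $\eps K$.} Now take $\delta=2\eps$, so that $\tau_\delta=\Tmac\geq\tau$. From time $\tau$ until $\rho_\delta$, the process $N_L$ dominates a birth death process with rates $b_L^K$ and $D_L^-$, started from $\lceil K^{1-\eta}\rceil$ individuals. By \eqref{eq:many} and \eqref{eq:gap}, w.h.p.\ one of their clones survives, and none has between 1 and $K$ members at time $\tau+C_2\ln K$. The dominated process then exceeds $K$. Since $\tau_\delta\wedge h_K\leq\rho_\delta$ w.h.p., we get $\Tmac\leq\tau+C_2\ln K$ w.h.p.
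\end{proof}

\subsubsection{Lotka--Volterra step and conclusion}

\begin{lemma}\label{lem:LV}
Under the hypotheses of Theorem \ref{thm:exp}(c), w.h.p.\ $\Tmac\leq\Tinv\leq\Tmac+2\lambda\TS$.
\end{lemma}

\begin{proof}
Put $t_0=\Tmac$. By Lemmas \ref{lem:resident}, \ref{lem:valley} and \ref{lem:mac}, w.h.p.\ $|X-x|\leq2M\eps$ on $[0,t_0]$ and $\sum_{v=1}^{L-1}N_v(t_0)\leq K^{1-2\eta}$. The first fact gives $\Tinv\geq t_0$ for small $\eps$.

Let $(\mathsf x,\mathsf y)$ start from $(N_0(t_0),N_L(t_0))/K$ at time $t_0$ and solve
\[
\dot{\mathsf x}=\mathsf x\,(b_0^K-d_0^K-c^K_{0,0}\mathsf x-c^K_{0,L}\mathsf y),\qquad\dot{\mathsf y}=\mathsf y\,(b_L^K-d_L^K-c^K_{L,0}\mathsf x-c^K_{L,L}\mathsf y).
\]
It stays in a fixed square $[0,B]^2$. Stop $N/K$ when it leaves a larger bounded set, and consider a window $[t_0,t_0+s]$ with $s=o(\ln K)$. The drift of $N/K$ is the Lotka--Volterra vector field up to $O(\mu)$. By Doob's inequality, its martingale part is w.h.p.\ at most $K^{-1/3}$. Gronwall's lemma then gives, on this window,
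\begin{equation}\label{eq:gronwall}
\big|N/K-(\mathsf x,0,\dots,0,\mathsf y)\big|\leq C\big(K^{-2\eta}+\mu s+K^{-1/3}\big)\ee^{Cs}\to0 .
\end{equation}

In a phase with $f^i_{L,0}>0>f^i_{0,L}$, the point $(0,\bar n_L^i)$ is asymptotically stable and attracts every solution with $\mathsf y>0$ \cite[Sec.~3.3]{HS98}. By compactness, for each $\eps'>0$ there is a time $t(\eps')$ after which all solutions starting in $[0,B]\times[\eps',B]$ are within $\eps/2$ of this point. Call a time $t$ \emph{$\eps'$-good} if it lies in such a phase, more than $t(\eps')$ of the phase remains, and $\mathsf y(t)\geq\eps'$. In view of \eqref{eq:gronwall}, it suffices to find a good time $t_0+o(\ln K)$, at most one period after $t_0$, with $\eps'$ independent of $K$.

Suppose that $L$ is always fit. If $t_0$ is not $\eps$-good, the next phase begins within time $t(\eps)$, and its starting time is $\eps'$-good for $\eps'=\eps\ee^{-Ct(\eps)}$.

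Suppose now that $\theta=0$ and that $[t_0,t_0+\lambda\TS]$ contains no $\eps$-good time. Comparison with \eqref{eq:logistic} gives $\mathsf x(t)\leq n(t)+C\ee^{-c_0(t-t_0)}$. Whenever $\mathsf y<\eps$, we therefore have $\dot{\mathsf y}/\mathsf y\geq\varphi_L-C\eps-C\ee^{-c_0(t-t_0)}$. Let $[t',t'']$ be the intersection of the window with one phase, of type $i$. We claim that
\[
\ln\mathsf y(t'')-\ln\mathsf y(t')\geq(f_L^i-C\eps)(t''-t')-C_\eps .
\]
If $f_L^i>0$, this holds because $\mathsf y<\eps$ before $t''-t(\eps)$ and $\dot{\mathsf y}/\mathsf y$ is bounded. If $f_L^i\leq0$, we integrate from the last time in $[t',t'']$ at which $\mathsf y\geq\eps$, or from $t'$ if there is none, and use $\mathsf y(t')\leq B$. Summing over the phases, $\ln\mathsf y$ increases by at least $(f_L^\av-C\eps)\lambda\TS-(\ell+1)C_\eps$. For small $\eps$ this tends to infinity, which contradicts $\mathsf y(t_0)\geq\eps$ and $\mathsf y\leq B$.
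\end{proof}

Parts (a) and (b) of Theorem~\ref{thm:exp} follow from Lemma~\ref{lem:mac}, because $\lambda=O(\ln K)$. Part (c) then follows from Lemma~\ref{lem:LV}.\qed

\subsection{Proof of Theorem \ref{thm:scale}}

Define $E_L(s)=\lambda(\ug(s)-g_L(s))$ and, for $v<L$, $E_v(s)=\sup_{s'\geq s}B_v(s,s')$, where
\[
B_v(s,s')=\min\Big\{\ln\mu+E_{v+1}(s')+\lambda\big(g_v(s')-g_v(s)\big),\ \lambda\min_{s\leq r\leq s'}\big(g_v(r)-g_v(s)\big)\Big\}.
\]
By induction, $E_v$ is non-positive, $\TS$-periodic and $C\lambda$-Lipschitz. For the last property, write $s'=s+a$ and take the supremum over $a\geq0$. In particular, $E_{v+1}(s')\leq E_{v+1}(s)+C\lambda$. Since $f_v^\av<0$, there is a constant $S$, independent of $\lambda$ and $\mu$, such that $B_v(s,s')\leq B_v(s,s)=\ln\mu+E_{v+1}(s)$ for $s'\geq s+S$. The supremum can thus be restricted to $s'\leq s+S$.

\begin{lemma}\label{lem:exponent}
Uniformly in $s$, we have $\ln u_v(\lambda s)=E_v(s)+O(\ln\lambda)$ for all $v$, and $u_L(\lambda s)\leq C\ee^{E_L(s)}$.
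\end{lemma}

\begin{proof}
The minimum $\ug(s)$ is attained at some $r\leq s+\TS$. Restricting the integral in \eqref{eq:uL} to $[\lambda r,\lambda r+1]$ gives the upper bound on $u_L$. By \eqref{eq:E1} and \eqref{eq:E2}, the whole integral is at most $C\lambda\ee^{-E_L(s)}$. This settles $v=L$.

Let $v<L$ and $t=\lambda s$. The clone of an individual of trait $v$ is a birth death process with birth rate $\beta=(1-\mu)b_v^K$ and growth rate $\psi=\varphi_v-\mu b_v^K$. Given the clone, each member produces mutants with infinite progeny at rate $\mu b_v^Ku_{v+1}$. For integers $j\geq0$, let $\pi_j$ be the probability that a clone started at time $t$ produces such a mutant during $[t+j,t+j+1]$. The clone itself dies out, so
\[
\sup_j\pi_j\leq u_v(t)\leq\sum_j\pi_j .
\]
Let $q_j$ be the probability of the same event for a clone started at time $t+j$. It is comparable to $\mu\int_{t+j}^{t+j+1}u_{v+1}$. For the upper bound use the first moment, and for the lower bound use only the founder. By induction, $\ln q_j=\ln\mu+E_{v+1}(s+j/\lambda)+O(\ln\lambda)$. Lemma~\ref{lem:kendall} gives
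\[
\frac1{\pi_j}=\frac1{q_j}\,\ee^{-\int_t^{t+j}\psi}+\int_t^{t+j}\beta(r)\,\ee^{-\int_t^r\psi}\dd r .
\]
For $1\leq j\leq S\lambda$, the last integral lies between $c$ and $C\lambda$ times the maximum of its integrand. With \eqref{eq:E1}, we obtain $\ln\pi_j=B_v(s,s+j/\lambda)+O(\ln\lambda)$, and this also holds for $j=0$. For $j>S\lambda$, the first term and \eqref{eq:E2} give $\pi_j\leq\exp(B_v(s,s)+C\lambda-cj)$. After enlarging $S$, these terms sum to at most $\ee^{B_v(s,s)}$. Since $B_v(s,\cdot)$ is $C\lambda$-Lipschitz, the claim follows.
\end{proof}

By \eqref{eq:Gamma}, Lemma~\ref{lem:exponent} and the Lipschitz bound, $\ln\Gamma_K=\ln K+\ln\mu+\max_sE_1(s)+O(\ln\lambda)$. Unfolding the recursion gives
\[
\ln\mu+\max_sE_1(s)=\max_{\bs\in\Delta}\ \min_{1\leq v\leq L}\ \min_{r\in[s_v,s_{v+1}]}\big(v\ln\mu+\lambda G_\bs(r)\big)=-\big(\kappa(\theta_K)+1\big)\ln K .
\]
The argument that produced $S$ applies to all $\lambda>0$ and $\mu<1$. In \eqref{eq:kappa} we may therefore assume $s_1\in[0,\TS]$, $s_{v+1}-s_v\leq S$ for $v<L$, and $r\leq s_L+\TS$. Hence the minimum is attained and $\kappa$ is Lipschitz. Finally, there is an $s$ with $g_L(s)=\ug(s)$. The lineage $\bs=(s,\dots,s)$ has $G_\bs\geq0$, so $\kappa\leq L/\alpha-1=\kappa(0)$. \qed

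\subsection{Proof of Theorem \ref{thm:sharp}}

\emph{Step 1: A sum over lineages.} By \eqref{eq:uv} and \eqref{eq:E2},
\[
u_v(t)=\int_t^\infty\ee^{\int_t^s(\varphi_v-k_v)}\mu b_v^K(s)u_{v+1}(s)\,\dd s .
\]
Iterating this identity gives
\begin{equation}\label{eq:pathsum}
\Gamma_K=\frac{K\mu^L}{\lambda\TS}\int_{\{0\leq t_1<\lambda\TS\}}W_K(\bt)\,\chi_K(\bt)\,\dd\bt ,
\end{equation}
where $W_K=0$ outside $\Delta$ and, on $\Delta$,
\[
W_K(\bt)=n(t_1)\,u_L(t_L)\prod_{v=1}^Lb^K_{v-1}(t_v)\prod_{v=1}^{L-1}\ee^{\int_{t_v}^{t_{v+1}}\varphi_v},\qquad\chi_K(\bt)=\prod_{v=1}^{L-1}\ee^{-\int_{t_v}^{t_{v+1}}k_v}\leq1 .
\]
The integrand is invariant under a shift of all coordinates by one period. We identify points that differ by such shifts, so that the integral runs over a flat cylinder and $\MM$ is compact.

\emph{Step 2: Domination.} We have $\Phi(\bs)\leq C-c(s_L-s_1)$. Triangulate a large compact part of $\Delta$ so that $\Phi$ is affine on each simplex. Then $\MM$ is a union of faces. On each simplex, $H-\Phi$ is at least a constant times the barycentric weight of the vertices outside $\MM$. It follows that $\Phi\leq H-c\dist(\cdot,\MM)$ on $\Delta$. By \eqref{eq:E1} and Lemma~\ref{lem:exponent}, $W_K(\lambda\bs)\leq C\exp(\lambda\Phi(\bs)+C(s_L-s_1))$. Therefore
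\begin{equation}\label{eq:dom}
W_K(\bt)\leq C\exp\big(\lambda H-c\dist(\bt,\lambda\MM)\big).
\end{equation}

\emph{Step 3: Local limits.} Fix $s\geq0$ and $z\in\R$. By \eqref{eq:linear}, $n(\lambda s+z)\to\nu(s,z)$. By \eqref{eq:logistic},
\[
\varphi_v=f_v^K+\frac{c^K_{v,0}}{c^K_{0,0}}\,\frac{\dot n}n .
\]
Integrating this phase by phase shows that $\int_0^{\lambda s+z}\varphi_v-\lambda g_v(s)\to\gamma_v(s,z)$. By Assumption~\ref{ass:inv}(ii), $g_L$ has finitely many minimizers on $[s,\infty)$, and it grows at least linearly in the distance from them. Dominated convergence in \eqref{eq:uL}, applied around each minimizer, gives $\ee^{-E_L(s)}u_L(\lambda s+z)\to Q(s,z)$. Altogether,
\begin{equation}\label{eq:local}
\ee^{-\lambda H}W_K(\lambda\bs+\bz)\to W(\bs,\bz)\qquad(\bs\in\MM_0,\ \bz\in\R^L).
\end{equation}

Now let $\bs\in\MM$, $v<L$ and $r\in[s_v,s_{v+1}]$. Any continuation of the lineage from trait $v$ at time $r$ can be appended to $(s_1,\dots,s_v)$, and the result has $\Phi\leq H$. Keeping only the first entry of each minimum in the recursion for $E_v$, we find
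\[
E_v(r)\leq(L-v)\ln\mu+\lambda\big(H-G_\bs(r)\big).
\]
If $\theta<\theta_1$, the right side is at most $-c\ln K$. By Lemma~\ref{lem:exponent}, $k_v\leq C(\mu+u_v)\leq K^{-c}$ within bounded distance of $[\lambda s_v,\lambda s_{v+1}]$. Hence $\chi_K(\lambda\bs+\bz)\to1$ whenever $W(\bs,\bz)>0$.

\emph{Step 4: Laplace's method.} The $\varrho$-neighbourhood of $\lambda\MM$ has volume at most $C\lambda^p(1+\varrho)^L$. By \eqref{eq:dom}, the integral of $W_K$ is $O(\lambda^p\ee^{\lambda H})$, and the complement of this neighbourhood contributes at most $C\lambda^p\ee^{\lambda H-c\varrho}$.

Fix $\varrho$. Up to a set within distance $C\varrho$ of the faces of $\lambda\MM$ of dimension less than $p$, the neighbourhood is the disjoint union of the tubes
\[
\{\lambda\bs+\bz:\ \bs\in F,\ \bz\perp F,\ |\bz|\leq\varrho\}
\]
over the $p$-dimensional faces $F$ of $\MM$. The exceptional set has volume $O(\lambda^{p-1})$. On each tube, $\dd\bt=\lambda^p\,\mathcal H^p(\dd\bs)\,\dd\bz$. We apply bounded convergence with \eqref{eq:dom} and \eqref{eq:local}, and then let $\varrho\to\infty$. This shows that $R<\infty$ and that $\lambda^{-p}\ee^{-\lambda H}\int W_K\to\TS R$. If $\theta<\theta_1$, the same limit holds for $W_K\chi_K$.

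For $\bs$ in the relative interior of $F$, the function $W(\bs,\cdot)$ is positive on the tangent cone of $\Delta$ at $\bs$. This cone has non-empty interior and is invariant under translations along $F$, so it meets $\mathcal N_\bs$ in a set of positive measure. Thus $R>0$, and \eqref{eq:pathsum} gives \eqref{eq:sharp}.

\emph{Step 5: Failure above $\theta_1$.} Let $\MM_0$ be a single point and $\theta>\theta_1$. For $\bs\notin\MM$, the term $v=L$ in \eqref{eq:kappa} equals $L/\alpha-\theta\Phi(\bs)>L/\alpha-\theta H$. For $\bs\in\MM$, the definition of $\theta_1$ provides $v$ and $r$ with $v/\alpha-\theta G_\bs(r)>L/\alpha-\theta H$. Since the minimum in \eqref{eq:kappa} is attained, $\kappa(\theta)>L/\alpha-1-\theta H$. \qed

\subsection{Proofs of Corollary \ref{cor:cases} and Proposition \ref{prop:threshold}}

\begin{proof}[Proof of Corollary \ref{cor:cases}]
(a) All $H_{v,w}$ vanish, $H=0$, and $\MM$ consists of the points $(s,\dots,s)$ with $g_L(s)=\ug(s)$. This set of $s$ has positive measure and differs from $A$ by finitely many points per period. For $s\in A$ in the interior of phase $i$, we have $Q=f_L^i/b_L^i$ and $\nu=\bar n_0^i$. The measure in \eqref{eq:R} is $\dd s$ times Lebesgue measure in the gaps $z_{v+1}-z_v$, and integrating over the $v$-th gap gives $1/|f_v^i|$.

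(b) Here $\ug=g_L$, so $\Phi(\bs)\leq g_w(s_{w+1})-g_w(s_w)\leq T_1f_w^1$. Modulo the period, equality holds only for $s_1=\dots=s_w=0$ and $s_{w+1}=\dots=s_L=T_1$. This gives $H$, $p$ and $\theta_1$. The value of $\theta^*$ follows because $H_L^-=0$ and $H_{v,v'}$ equals $H$ if $v\leq w\leq v'$ and zero otherwise. For any lineage, the terms $v=L$ and $(v,r)=(w,s_w)$ in \eqref{eq:kappa} are at least $L/\alpha-\vartheta H$ and $w/\alpha$. The maximizer of $\Phi$ attains the larger of these two bounds, which gives $\kappa$.

If $\bar n_0^1=\bar n_0^2$, then $\gamma_v(s,z)$ is $f_v(s-)z$ for $z<0$ and $f_v(s)z$ for $z\geq0$. The integral \eqref{eq:R} factorizes into one over $z_1\leq\dots\leq z_w$ and one over $z_{w+1}\leq\dots\leq z_L$. Split each according to the trait $k$ carried at $z=0$, and integrate over the gaps between consecutive points, counting $0$ as a point.

In the first factor, a gap spent in trait $v$ contributes $1/|f_v^2|$ if it lies before $0$, and $1/(f_w^1-f_v^1)$ if it lies after $0$. This gives $R_{\rm in}$. In the second factor, the two contributions are interchanged. For $k<L$ we have $Q=f_L^2/b_L^2$. For $k=L$ we use
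\[
\frac1{Q(T_1,-z)}=\big(1-\ee^{-f_L^1z}\big)\frac{b_L^1}{f_L^1}+\ee^{-f_L^1z}\,\frac{b_L^2}{f_L^2},\qquad z>0 .
\]
This gives $R_{\rm out}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:threshold}]
We have $\tval=\infty$ and $H_L^-=T_2|f_2^2|$. Put $R^1=\bar n_0^1b_0^1b_1^1f_2^1/(|f_1^1|b_2^1)$. By Theorem~\ref{thm:sharp} and Corollary~\ref{cor:cases}(a),
\[
\Gamma_K\sim K\mu^2\,\frac{R^1}\TS\Big(T_1-\frac1{\theta^*f_2^1}\Big).
\]
Fix $\theta'\in(\theta^*,\theta)$ and a small $s_0>0$, and take $\delta=2\eps$. Consider a family of $Z^-$ founded at a time $\lambda s$ with $s\in[s_0,T_1-1/(\theta'f_2^1)]$ modulo $\TS$. Until the end of the phase, its death rates are within $O(\eps)$ of $d_v^1+c^1_{v,0}\bar n_0^1$.

Given the subcritical clone of trait 1, the number of its mutants is Poisson, and the total lifetime of the clone during the phase has a bounded second moment. The family therefore produces a mutant of trait 2 within time $\sqrt\lambda$ with probability at least $(1-C\eps)\mu b_1^1/|f_1^1|$. By Lemma~\ref{lem:kendall}, the clone of the first such mutant is alive at the end of the phase with probability at least $f_2^1/b_2^1-C\eps$. It then has between 1 and $K$ members with probability at most $K^{1-(1-C\eps)\theta/\theta'+o(1)}$, which tends to zero for small $\eps$.

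Families that exceed size $K$ in trait 2 within one phase thus form a Poisson process whose mean intensity over each period is at least
\[
(1-C\eps)K\mu^2\,\frac{R^1}\TS\Big(T_1-\frac1{\theta'f_2^1}-s_0\Big)\geq(1+c)\Gamma_K ,
\]
if $s_0$ and $\eps$ are small. By \eqref{eq:coupling} and Lemma~\ref{lem:valley}, w.h.p.\ $\Tmac\wedge h_K$ is at most the time at which $Z_2^-$ reaches $\eps K$. Since $\Gamma_K\lambda\to0$, the claim follows.
\end{proof}

\appendix
\section{Appendix}

\subsection{Birth death processes with time-dependent rates}

\begin{lemma}[Kendall \cite{Ken48}]\label{lem:kendall}
Let $Y$ be a linear birth death process with bounded birth rate $\beta(\cdot)$ and growth rate $\psi(\cdot)$, and let $Y(t)=1$. For $s\geq t$ and $0<q\leq1$,
\[
\mathbb E\big[1-(1-q)^{Y(s)}\big]=\Big(\frac1q\,\ee^{-\int_t^s\psi}+\int_t^s\beta(r)\,\ee^{-\int_t^r\psi}\dd r\Big)^{-1}.
\]
Moreover, $\Prob(Y(s)=j)\leq\ee^{-\int_t^s\psi}$ for every $j\geq1$.
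\end{lemma}

\begin{proof}
As a function of $t$, the left side solves $-\dot u=\psi u-\beta u^2$ with $u(s)=q$, and this equation is linear in $1/u$. The formula shows that $Y(s)$, conditioned to be positive, is geometric. Its mean is at least $\mathbb E[Y(s)]=\ee^{\int_t^s\psi}$, which gives the second claim.
\end{proof}

\subsection{A maximal inequality}

\begin{lemma}\label{lem:max}
Let $\rho$ be a stopping time up to which $N$ is bounded. Let $V(t,N)\geq0$ be locally Lipschitz in $t$ and satisfy $(\partial_t+\LL_t)V\leq B$ before $\rho$, with $B\geq0$. Then, for $h,z>0$,
\[
\Prob\Big(\sup_{t\leq\rho\wedge h}V(t,N(t))\geq z\Big)\leq\frac{V(0,N(0))+Bh}z .
\]
\end{lemma}

\begin{proof}
By Dynkin's formula, $V(t,N(t))+B(h-t)$, stopped at $\rho\wedge h$, is a non-negative supermartingale.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLSS24} M.~Bena\"im, C.~Lobry, T.~Sari, and \'E.~Strickler. When can a population spreading across sink habitats persist? arXiv:2311.04706.

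\bibitem{BBHHR15} J.~Berestycki, \'E.~Brunet, J.~W. Harris, S.~C. Harris, and M.~I. Roberts. Growth rates of the population in a branching Brownian motion with an inhomogeneous breeding potential. \emph{Stochastic Process. Appl.}, 125, 2015.

\bibitem{BMST26} S.~Billiard, C.~Mian, C.~Smadi, and A.~T\'obi\'as. Mutant invasion in stochastic individual-based models with cyclic resident dynamics. arXiv:2610.40466.

\bibitem{BCS19} A.~Bovier, L.~Coquille, and C.~Smadi. Crossing a fitness valley as a metastable transition in a stochastic population model. \emph{Ann. Appl. Probab.}, 29(6):3541--3589, 2019.

\bibitem{BK26} A.~Bovier and A.~Kraut. Stochastic individual-based models. arXiv:2607.11520.

\bibitem{CG20} P.~Carmona and S.~Gandon. Winter is coming: Pathogen emergence in seasonal environments. \emph{PLoS Comput. Biol.}, 16, 2020.

\bibitem{Cha06} N.~Champagnat. A microscopic interpretation for adaptive dynamics trait substitution sequence models. \emph{Stochastic Process. Appl.}, 116(8):1127--1160, 2006.

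\bibitem{CMT21} N.~Champagnat, S.~M\'el\'eard, and V.~C. Tran. Stochastic analysis of emergence of evolutionary cyclic behavior in population dynamics with transfer. \emph{Ann. Appl. Probab.}, 31, 2021.

\bibitem{CKS21} L.~Coquille, A.~Kraut, and C.~Smadi. Stochastic individual-based models with power law mutation rate on a general finite trait space. \emph{Electron. J. Probab.}, 26, 2021.

\bibitem{EK1} M.~Esser and A.~Kraut. Effective growth rates in a periodically changing environment: From mutation to invasion. arXiv:2310.20509.

\bibitem{EK} M.~Esser and A.~Kraut. Crossing a fitness valley in a changing environment: With and without pit stop. arXiv:2503.19766, March 2025.

\bibitem{FM04} N.~Fournier and S.~M\'el\'eard. A microscopic probabilistic description of a locally regulated population and macroscopic approximations. \emph{Ann. Appl. Probab.}, 14(4):1880--1919, 2004.

\bibitem{HS98} J.~Hofbauer and K.~Sigmund. \emph{Evolutionary Games and Population Dynamics}. Cambridge University Press, 1998.

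\bibitem{IMN04} Y.~Iwasa, F.~Michor, and M.~A. Nowak. Stochastic tunnels in evolutionary dynamics. \emph{Genetics}, 166:1571--1579, 2004.

\bibitem{Ken48} D.~G. Kendall. On the generalized ``birth-and-death'' process. \emph{Ann. Math. Statist.}, 19:1--15, 1948.

\bibitem{WDFF09} D.~B. Weissman, M.~M. Desai, D.~S. Fisher, and M.~W. Feldman. The rate at which asexual populations cross fitness valleys. \emph{Theor. Popul. Biol.}, 75:286--300, 2009.

\end{thebibliography}

\end{document}
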